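\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\FV}{\mathrm{FV}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Isoperimetric inequalities in all dimensions]{Isoperimetric inequalities in all dimensions for mapping class groups of irreducible $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a $k$-cycle of volume $n$ in the mapping class group of any compact orientable irreducible $3$-manifold can be filled with volume $\exp(O(n^{1/k}))$. For the handlebody group of genus $g$ this bound is sharp if $g\geq 2k+1$, while a polynomial bound holds if $k\geq 2g-3$.
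\end{abstract}
\maketitle

\section{Introduction}
The \emph{mapping class group} $\Map(M)$ of a compact orientable $3$-manifold $M$ consists of its orientation preserving homeomorphisms up to isotopy. For a handlebody $V$ of genus $g\geq2$ one obtains the \emph{handlebody group}. If $M$ is irreducible, then $\Map(M)$ is of type $F_\infty$, i.e.\ it has a classifying space with finite skeleta \cite{McC91,HoM13}.

A group of type $F_\infty$ has isoperimetric functions in every dimension $k\geq1$. Let $E$ be the universal cover of such a classifying space. The \emph{filling function} $\FV^{k+1}(n)$ is the least number such that every integral cellular $k$-cycle in $E$ of $\ell^1$-norm at most $n$ bounds a chain of norm at most $\FV^{k+1}(n)$. Filling $k$-spheres by balls instead defines the \emph{$k$-th Dehn function} $\delta^k$. We write $f\preceq h$ if $f(n)\leq Ch(Cn)+Cn$ for some $C$, and $f\simeq h$ if also $h\preceq f$. Up to $\simeq$ these functions are quasi-isometry invariants. They are related by
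\begin{equation}\label{eq:compare}
\FV^2\preceq\delta^1,\qquad \delta^2\preceq\FV^3,\qquad \delta^k\simeq\FV^{k+1}\quad(k\geq3),
\end{equation}
see \cite[Section~2]{ABDY13}.

Hamenst\"adt and Hensel proved that the Dehn function $\delta^1$ of $\Map(V)$ is at most exponential \cite{HH11}. Later they showed that it is exponential for $g\geq3$ and quadratic for $g=2$ \cite{HH21}. Andrew, Hensel, Hughes and Wade ask for the higher isoperimetric functions of $\Map(V)$ \cite{AHHW25}. For comparison, Hatcher and Vogtmann obtained exponential upper bounds for $\mathrm{Out}(F_g)$ \cite{HV96}. For irreducible non-uniform lattices of rank $k+1\geq3$, Leuzinger and Young showed $\FV^{k+1}\simeq\exp(n^{1/k})$ \cite{LY21}.

Our first goal is to extend the theorem of \cite{HH11} to all dimensions and to all irreducible $3$-manifolds.

\begin{theorem}\label{thm:upper}
Let $M$ be a compact orientable irreducible $3$-manifold, with or without boundary. For every $k\geq1$ the group $\Map(M)$ satisfies
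\[\delta^k(n)\preceq\exp(n^{1/k})\qquad\text{and}\qquad\FV^{k+1}(n)\preceq\exp(n^{1/k}).\]
\end{theorem}

Our second result shows that the bound for $\FV^{k+1}$ is optimal in every dimension. For each $k$ it determines the filling function of all but finitely many handlebody groups.

\begin{theorem}\label{thm:handle}
Let $V$ be a handlebody of genus $g\geq2$ and let $k\geq1$.
\begin{enumerate}[i)]
\item If $g\geq2k+1$, then $\Map(V)$ satisfies $\FV^{k+1}(n)\simeq\exp(n^{1/k})$. If moreover $k\neq2$, then also $\delta^k(n)\simeq\exp(n^{1/k})$.
\item If $k\geq2g-3$, then $\FV^{k+1}$ and $\delta^k$ are polynomially bounded.
\end{enumerate}
\end{theorem}

This does not answer the question of \cite{AHHW25} completely. For $g/2\leq k<2g-3$, and for $\delta^2$ in genus $g\geq3$, we prove only the upper bound of Theorem~\ref{thm:upper}. We expect a polynomial bound whenever $g\leq2k$. Reducible manifolds are not treated here.

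The strategy for Theorem~\ref{thm:upper} is to measure mapping classes by a \emph{height}, such as an intersection number, and to construct fillings whose volume and height are both polynomial in the height of the cycle. Such estimates can be iterated without producing towers of exponentials. Their geometric source is a surgery procedure for curves on the boundary of a compression body, modeled on Hatcher's flow for spheres \cite{Ha95,HV96}. We pass from curves to groups by a quantitative form of Brown's argument \cite{Br87}; a version for word length was given by Sauer and Weis \cite{SW26}. The exponent $1/k$ comes from Gromov's filling radius inequality \cite{Gr83}, which we prove in a discrete form by the method of Papasoglu \cite{Pa20}.

The lower bound uses products of the loops from \cite{BV95,HH21}. We detect them with minimal subtrees of free factors, as in \cite{HM13}, and we count the cells in the support of a filling, as Young does for direct products \cite{Y11}.

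The article is organized as follows. Section~\ref{sec:surgery} describes the surgery procedure, and Section~\ref{sec:heights} discusses heights. The upper bounds are proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The letter $C$ denotes constants which may change from line to line. They never depend on the cycle being filled.

\section{Surgery of curve systems}\label{sec:surgery}
In this section we construct a complex of curve systems together with an efficient contraction of it.

Let $W$ be a compression body with outer boundary $S$ and inner boundary $S'$. The surface $S'$ has no sphere components, and it is empty if $W$ is a handlebody. We assume that $W$ is connected. For disconnected $W$, everything below is done one component at a time.

A \emph{meridian} is an essential simple closed curve on $S$ which is null-homotopic in $W$. A multicurve of meridians is \emph{complete} if it normally generates the kernel of $\pi_1S\to\pi_1W$. Compressing $S$ along a complete multicurve yields spheres and a surface parallel to $S'$. A mapping class of $S$ which takes one complete multicurve to another extends over $W$. The components of $S'$ define free factors of $\pi_1W$, so essential curves on $S'$ which are homotopic in $W$ are homotopic in $S'$.

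Let $\widetilde S$ be the preimage of $S$ in the universal cover of $W$. It is a tree of spheres and planes with holes, glued along circles. In particular it is planar.

\begin{lemma}\label{lem:complete}
A multicurve of meridians is complete if and only if its lifts span $H_1(\widetilde S)$.
\end{lemma}
\begin{proof}
Attach a disk to $\widetilde S$ along each lift. The multicurve is complete if and only if the resulting space is simply connected. All lifts separate, so this space is homotopy equivalent to a wedge of planar surfaces. Its fundamental group is therefore free, and vanishes exactly if the first homology does.
\end{proof}

Fix an oriented multicurve $y=\{y_1,\dots,y_m\}$ on $S'$ which consists of a single curve on each torus and of a pants decomposition of every other component. A simple closed curve on $S$ has \emph{type $y_i$} if it is homotopic in $W$ to $y_i^{\pm1}$. It is \emph{admissible} if it has such a type or is a meridian.

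\begin{defi}
A \emph{system} is a multicurve of admissible curves whose meridians form a complete multicurve and which contains a curve of each type $y_i$. The isotopy classes of systems are ordered by inclusion. We denote both this poset and its order complex by $\PP$.
\end{defi}

For a handlebody, $\PP$ is the complex of simple disk systems, which is known to be contractible (compare \cite{Gi11}). If $S$ is a torus, then $\PP$ is a point. Otherwise we fix a hyperbolic metric on $S$ and represent curves by geodesics. We also fix a system $\Delta$.

The next lemma pairs up the intersection points of a curve with a member of $\Delta$. What matters is that the pairing does not depend on the system containing the curve.

\begin{lemma}\label{lem:intervals}
Let $d\in\Delta$ and let $\mathcal A$ be a finite set of admissible curves crossing $d$. If $d$ is not a meridian, assume that they are disjoint from the meridians of $\Delta$. Then one can assign to each $\alpha\in\mathcal A$ a set of subarcs of $d$, its \emph{intervals}, with the following properties.
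\begin{enumerate}[i)]
\item The endpoints of the intervals of $\alpha$ are the points of $\alpha\cap d$, and each occurs once.
\item Two intervals of equal or disjoint curves are nested or disjoint.
\item Each interval of $\alpha$ lifts to an arc in $\widetilde S$ which begins and ends on the same side of a single lift of $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $d$ is a meridian, and let $\widetilde d\subset\widetilde S$ be a lift. A lift $\widetilde\alpha$ of $\alpha\in\mathcal A$ is a circle, or a line at bounded distance from a plane covering a component of $S'$. Both ends of such a line tend to the same end of $\widetilde S$. Hence $\widetilde\alpha$ separates $\widetilde S$ in either case. Choose a point of $\widetilde d$ which lies on none of these lifts, and call the side of $\widetilde\alpha$ not containing it the \emph{far side}.

Suppose next that $d$ is not a meridian. Compress $S$ along the meridians of $\Delta$. On the resulting copy of $S'$, each $\alpha\in\mathcal A$ is trivial or homotopic to a component of $y$. Consider the annular cover of this surface in which $d$ has a closed lift $\widetilde d$, and choose one of its two ends. A lift $\widetilde\alpha$ is a trivial circle, a line with both ends at the same end of the annulus, or an essential circle. In the first two cases its far side is defined to be the disk it cuts off. In the last case it is the side containing the chosen end.

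In both situations $\widetilde d$ projects homeomorphically to $d$, and the far sides of disjoint lifts are nested or disjoint. For each lift $\widetilde\alpha$ crossing $\widetilde d$, take the components of the intersection of $\widetilde d$ with the far side of $\widetilde\alpha$. Their projections are the intervals of $\alpha$. Then i) and ii) hold, and so does iii) in the first situation. In the second situation iii) is checked in the universal cover of the annulus. There a disk lifts homeomorphically, and an essential circle has connected preimage.
\end{proof}

\begin{prop}\label{prop:flow}
Let $\mathcal F\subset\PP$ consist of at most $N$ systems of length at most $N$. Then there is a sequence of at most $CN^2$ order preserving maps $\mathcal F\to\PP$ which starts with the inclusion and ends with a constant map, such that consecutive maps are comparable and all values have length at most $CN$.
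\end{prop}
\begin{proof}
We remove the intersections with the curves $d\in\Delta$ one curve at a time, beginning with the meridians. Apply Lemma~\ref{lem:intervals} to the curves occurring in $\mathcal F$ which cross $d$. There are at most $CN^2$ intervals. List them in order of increasing length.

To \emph{surger} $\alpha$ along one of its intervals $I$, delete short arcs of $\alpha$ about the endpoints of $I$ and insert two parallel copies of $I$, one on each side of $d$. The copies are drawn closer to $d$ than all earlier ones. Let $\alpha_t$ be the result of surgering $\alpha$ along those of its intervals which are among the first $t$ in the list. For $\Sigma\in\mathcal F$ let $f_t(\Sigma)$ be the set of isotopy classes of essential components of the $\alpha_t$ with $\alpha\in\Sigma$. This is defined curve by curve, so $f_t$ preserves inclusion. The length of $f_t(\Sigma)$ is at most $CN$.

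By i) and ii), when an interval $I$ of a curve of $\Sigma$ is reached, all intersections of $\Sigma$ with the interior of $I$ have been removed. Thus $\bigcup_{\alpha\in\Sigma}\alpha_t$ is embedded. By iii), all surgeries respect an orientation of $\alpha$. Hence each of them splits one component into two or joins two components into one. The old and the new components bound a pair of pants, so $f_t(\Sigma)\cup f_{t+1}(\Sigma)$ is a multicurve.

We claim that $f_t(\Sigma)$ is a system. Let $Z$ be the quotient of $\widetilde S$ by the stabilizer of a lift of $\alpha$. By iii), the components of $\alpha_t$ lift to simple closed curves in $Z$ whose sum is homologous to the closed lift of $\alpha$. If $\alpha$ is a meridian then $Z=\widetilde S$, so the essential components of $\alpha_t$ are meridians. Lemma~\ref{lem:complete} now shows that the meridians of $f_t(\Sigma)$ form a complete multicurve.

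If $\alpha$ has type $y_i$, then $Z$ is obtained from the annular cover of $S'$ for $y_i$ by replacing disks with planar surfaces. So $Z$ embeds in an annulus, and the embedding induces the natural map $\pi_1Z\to\langle y_i\rangle$. Therefore each component of $\alpha_t$ represents $y_i^e$ with $e\in\{0,\pm1\}$, and the exponents add up to $\pm1$. All essential components are thus admissible, and at least one has type $y_i$. This proves the claim.

We obtain comparable maps $f_t\subset f_t\cup f_{t+1}\supset f_{t+1}$. The values of the last one do not cross $d$. No intersections with curves of $\Delta$ treated earlier have been created, so we may continue with the next curve. After boundedly many rounds we reach a map $f$ whose values do not cross $\Delta$, and we finish with $f\subset f\cup\Delta\supset\Delta$.
\end{proof}

\section{Heights}\label{sec:heights}
The goal of this section is a criterion for the inequalities of Theorem~\ref{thm:upper} which behaves well under group actions and extensions.

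For a set $Y$ let $EY$ be the simplicial set whose simplices are the tuples of elements of $Y$. We use normalized integral chains, so tuples with two equal consecutive entries vanish. The $\ell^1$-norm of a chain is denoted by $|\cdot|$, and $0$-cycles are required to have coefficient sum zero.

A \emph{height} on a group $G$ is a function $\|\cdot\|:G\to[2,\infty)$ with $\|g^{-1}\|=\|g\|$ and $\|gh\|\leq\|g\|\|h\|$. Let $G$ act on a simplicial set $X$. An invariant subcomplex is \emph{cofinite} if it has finitely many orbits of nondegenerate simplices. Choose a representative $\sigma_0$ in the orbit of each simplex $\sigma$. The height of $\sigma$ is the infimum of $\|g\|$ over all $g$ with $\sigma=g\sigma_0$. On a cofinite subcomplex the choice of representatives only matters up to a bounded factor. A chain has \emph{size} at most $N$ if its norm and the heights of its simplices are at most $N$. The size of an edge loop or of a van Kampen diagram is defined in the same way.

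\begin{defi}
The $G$-complex $X$ is \emph{tame} if for every $j\geq0$ and every cofinite $X_0\subset X$ there are a cofinite $X_1\subset X$ and a constant $C$ such that the following holds for all $N\geq2$. Every $j$-cycle in $X_0$ of size at most $N$ bounds a chain in $X_1$ of size at most $N^C$. Every edge loop in $X_0$ of size at most $N$ bounds a diagram in $X_1$ of size at most $N^C$. The group $G$ is \emph{tame} if $EG$ is tame.
\end{defi}

A tame complex is contractible. A tame group is finitely presented, and it is of type $F_\infty$ by Brown's criterion \cite{Br87}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[i)]
\item Suppose that $G$ has a synchronously bounded combing whose line from $1$ to $g$ has length at most $\|g\|^C$ and consists of elements of height at most $\|g\|^C$. Then $G$ is tame.
\item Let $H<G$ carry the restricted height and let $F\subset G$ be finite and nonempty. Then $H$ is tame if and only if the $H$-complex $E(HF)$ is tame. In particular, a subgroup commensurable to a tame subgroup is tame.
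\item If $G$ is tame and $r:G\to H$ is a homomorphic retraction with $\|r(g)\|\leq\|g\|^C$, then $H$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), move all vertices of a cycle or loop along their combing lines and fill in prisms. For ii), choose equivariant maps between $H$ and $HF$ in both directions. These maps, and the prisms joining their compositions to the identities, change sizes by bounded factors. For iii), apply $r$ to a filling in $EG$.
\end{proof}

\begin{lemma}\label{lem:action}
If $X$ is a tame $G$-complex and the stabilizers of its simplices are tame for the restricted height, then $G$ is tame.
\end{lemma}
\begin{proof}
The product cell complex $EG\times X$ is contractible, and $G$ acts freely on it. Hence it is equivariantly homotopy equivalent to $EG$. On cofinite subcomplexes, equivariant cellular maps and homotopies change sizes by bounded factors. So it suffices to fill a $j$-cycle $z$ of size at most $N$ in a given cofinite subcomplex of $EG\times X$.

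For a simplex $\sigma$ of $X$ choose $g_\sigma$ of almost minimal height with $\sigma=g_\sigma\sigma_0$. Let $G_{\sigma_0}$ be the stabilizer of $\sigma_0$. If a cell $t\times\sigma$ lies in a given cofinite subcomplex, then the entries of $t$ lie in
\[Y_\sigma=g_\sigma G_{\sigma_0}F,\]
where $F$ is a finite set depending only on the subcomplex. We will enlarge the subcomplex, and hence $F$, a bounded number of times.

The projection of $z$ to $X$ bounds a chain $b=\sum b_\sigma\sigma$ of size at most $N^C$. After subtracting the boundary of $\sum b_\sigma\,(g_\sigma)\times\sigma$ we may assume that $z$ projects to zero.

Write $z=\sum z_\sigma\times\sigma$, and let $p$ be the largest dimension of a simplex $\sigma$ which occurs. If $\dim\sigma=p$, then $z_\sigma$ is a $(j-p)$-cycle in $EY_\sigma$. For $p=j$ this uses that $z$ projects to zero. Translating by $g_\sigma^{-1}$ and applying Lemma~\ref{lem:basic}~ii), we find a chain $c_\sigma$ of size at most $N^C$ with $\partial c_\sigma=z_\sigma$. Subtracting the boundary of $\sum c_\sigma\times\sigma$ lowers $p$. After at most $j+1$ steps $z$ is filled.

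For a loop in $EG\times X$, its projection to $X$ bounds a diagram $D$ of size at most $N^C$. We map the barycentric subdivision of $D$ to $EG$. The barycenter of a cell with image $\sigma$ is sent to $g_\sigma$. If $\sigma$ is a face of $\sigma'$, then $Y_{\sigma'}\subset Y_\sigma$ once the set $F$ for $\sigma$ has been enlarged. Tameness of the stabilizers therefore lets us extend the map over the edges and then over the triangles, with polynomial size. Here a simplex whose smallest cell has image $\sigma$ is mapped into $EY_\sigma$. The cells of the given loop over $\sigma$ also project into $EY_\sigma$. So the same extension argument gives an annulus of polynomial size between the boundary of this diagram and the projection of the loop to $EG$.
\end{proof}

We will apply the lemma to extensions $1\to K\to G\to Q\to1$ with $X=EQ$. All stabilizers are then equal to $K$. The $G$-complex $EQ$ is tame provided that $Q$ is tame, the projection does not increase heights, and every $q\in Q$ has a lift of height at most $\|q\|^C$.

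\begin{lemma}\label{lem:abelian}
Let $1\to A\to G\to Q\to1$ be exact, where $Q$ is tame and $A$ is finitely generated abelian. Suppose that each $q\in Q$ expands word length in $A$ by a factor of at most $\|q\|^C$. Then $G$ is tame for a height which is not increased by the projection to $Q$.
\end{lemma}
\begin{proof}
Choose a finite generating set of $G$ containing one of $A$. Write $\bar u$ for the image of a word $u$ in $Q$. Define $\|g\|$ as the infimum of
\[(\mathrm{length}(w)+2)\cdot\max\{\|\bar u\|: u\text{ a subword of }w\}\]
over all words $w$ representing $g$. This is a height, and $\|\bar g\|\leq\|g\|$. Tameness of $Q$ for $0$-cycles shows that each $q$ has a lift of height at most $\|q\|^C$.

Let $a\in A$ have word length $|a|$ in $A$. Clearly $\|a\|\leq C(|a|+2)$. Conversely, an almost optimal word for $a$ defines a loop in $EQ$ which bounds a diagram of size at most $\|a\|^C$. This expresses $a$ as a product of at most $\|a\|^C$ conjugates of elements from a fixed finite subset of $A$. The conjugating elements project to vertices of the diagram, so $|a|\leq\|a\|^C$ by the hypothesis on the action. Thus $A$ is tame by Lemma~\ref{lem:basic}~i), and Lemma~\ref{lem:action} applies to $EQ$.
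\end{proof}

The following is the discrete filling radius inequality mentioned in the introduction.

\begin{lemma}\label{lem:width}
Let $Y$ be a metric space and $k\geq1$. Let $z$ be a $k$-cycle in $EY$ with $|z|\leq n$ whose simplices have diameter at most $1$. Then $z=\partial b$, where $|b|\leq Cn$ and the simplices of $b$ have diameter at most $Cn^{1/k}$. The constant depends only on $k$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is the set of vertices of $z$. Put $L=\lfloor n^{1/k}\rfloor+1$ and $R=kL+1$. A partition of $Y$ \emph{cuts} a simplex if no part contains all its vertices. Let $\mathcal Z_0$ be the set of simplices of $z$. For $i=1,\dots,k$ choose a partition $\Pi_i$ of $Y$ into sets of diameter at most $2R$ which cuts as few members of $\mathcal Z_{i-1}$ as possible. Let $\mathcal Z_i\subset\mathcal Z_{i-1}$ consist of the members it cuts.

Let $m_i(r)$ be the largest number of members of $\mathcal Z_i$ contained in a closed ball of radius $r$. We claim that
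\[m_i(r)\leq m_{i-1}(r+L)/L\qquad\text{if }r+L\leq R.\]
Fix $x\in Y$. A simplex meets both $B(x,t)$ and its complement for at most one $t\in\{r,r+1,\dots,r+L-1\}$, and then it lies in $B(x,r+L)$. So for some such $t$, at most $m_{i-1}(r+L)/L$ members of $\mathcal Z_{i-1}$ do this. Remove $B(x,t)$ from all parts of $\Pi_i$ and make it a new part. Only the members just counted can become cut, while the members of $\mathcal Z_i$ in $B(x,t)$ cease to be cut. The claim follows from the minimality of $\Pi_i$.

It follows that $m_k(1)\leq n/L^k<1$, so $\mathcal Z_k$ is empty. Hence every face $s$ of a simplex of $z$ lies in a part of some $\Pi_i$. Let $i(s)$ be the least such index. Choose a point in each part of each partition, and let $f(s)$ be the point chosen in the part of $\Pi_{i(s)}$ which contains $s$.

Barycentric subdivision followed by $f$ is a chain map on the subcomplex spanned by $z$. Along a flag $s_0\subset\dots\subset s_k$ the index is nondecreasing and takes at most $k$ values. So two consecutive members have the same index, and hence the same image under $f$. The chain map therefore sends $z$ to zero. Finally, the vertices of a simplex and the images of its faces form a set of bounded cardinality and of diameter at most $4R+1$. Coning in these sets, by induction on dimension, gives a chain homotopy of bounded norm between the inclusion and our chain map. Its value on $z$ is the required chain.
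\end{proof}

\begin{prop}\label{prop:tame}
If $G$ is tame for some height, then $\delta^k$ and $\FV^{k+1}$ are both $\preceq\exp(n^{1/k})$ for all $k\geq1$.
\end{prop}
\begin{proof}
A height is at most exponential in word length. So a loop of length $n$ at the identity has size at most $C^n$, which gives the bound for $\delta^1$. By \eqref{eq:compare} it remains to bound $\FV^{k+1}$.

We construct an equivariant chain map $\varphi$ from the $(k+1)$-skeleton of $EG$ to a cofinite subcomplex. We require that if $\sigma=(1,g_1,\dots,g_j)$ has diameter at most $R\geq1$ in the word metric, then $\varphi(\sigma)$ has size at most $e^{CR}$. On vertices $\varphi$ is the identity. Inductively, $\varphi(\partial\sigma)$ is a cycle of size at most $e^{CR}$, and tameness provides $\varphi(\sigma)$.

The space $E$ used to define $\FV^{k+1}$ is equivariantly homotopy equivalent to $EG$. So it suffices to fill $k$-cycles $z$ from one cofinite subcomplex of $EG$ in another. Let $|z|\leq n$. An equivariant chain homotopy shows that $z-\varphi(z)$ bounds a chain of norm at most $Cn$. Lemma~\ref{lem:width}, for a rescaled word metric, gives $z=\partial b$. Then $\varphi(z)=\partial\varphi(b)$ and $|\varphi(b)|\leq Cn\exp(Cn^{1/k})$.
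\end{proof}

\section{The upper bounds}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper} and Theorem~\ref{thm:handle}~ii). We return to the notation of Section~\ref{sec:surgery} and allow $W$ to be disconnected. Then $\Map(S)$ denotes the product of the mapping class groups of the components, and tori carry flat metrics.

Fix a marking $\mu$ of $S$, viewed as a filling collection of geodesics. The length $\ell(\alpha)$ of a closed geodesic is comparable to the intersection number $i(\mu,\alpha)$, and $i(\alpha,\beta)\leq C\ell(\alpha)\ell(\beta)$. So for a large constant $C_0$,
\[\|\phi\|=C_0\,i(\mu,\phi\mu)\]
is a height on $\Map(S)$, the \emph{intersection height}. The class $\phi$ stretches closed geodesics by a factor of at most $C\|\phi\|$. A second height is $|\phi|+2$, where $|\phi|$ is the word length in $\Map(S)$.

\begin{lemma}\label{lem:stab}
The stabilizer in $\Map(S)$ of a multicurve is tame for both heights.
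\end{lemma}
\begin{proof}
Durham, Minsky and Sisto construct a bounded bicombing of $\Map(S)$ by uniform hierarchy paths \cite[Theorem~B]{DMS23}. These are quasi-geodesics, and a point $\psi$ on the path from $1$ to $\phi$ satisfies
\[d_Y(\mu,\psi\mu)\leq d_Y(\mu,\phi\mu)+C\]
for the projection distances $d_Y$ of all subsurfaces $Y$.

Up to additive and multiplicative constants, $|\phi|$ is the sum of the distances $d_Y(\mu,\phi\mu)$ above any sufficiently large threshold \cite{MM00}. In the same sense $\log\|\phi\|$ is this sum with the annular terms replaced by their logarithms \cite[Corollary~D]{CR07}. Hence $|\phi|\leq\|\phi\|^C$ and $\|\psi\|\leq\|\phi\|^C$.

If $\phi$ stabilizes the multicurve, then $d_Y(\mu,\psi\mu)$ is bounded for every $Y$ which the multicurve cuts. So $\psi$ lies at bounded distance from the stabilizer. Moving the paths into the stabilizer gives a combing as in Lemma~\ref{lem:basic}~i).
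\end{proof}

Let $G_y<\Map(S)$ consist of the classes which extend over $W$ and induce a multitwist about $y$ on $S'$. The twist exponents define a homomorphism $\theta:G_y\to\ZZ^m$. It satisfies
\begin{equation}\label{eq:twist}
|\theta(\phi)|\leq C\|\phi\|.
\end{equation}
Indeed, fix a curve on $S'$ crossing $y_i$ and a curve on $S$ homotopic to it in $W$. The image of the latter under $\phi$ has length at most $C\|\phi\|$. Since $\pi_1W$ retracts onto the fundamental group of each component of $S'$, the same bound holds for the image of the former. This bounds the exponent of $y_i$.

\begin{prop}\label{prop:kernel}
For every subgroup $A<\ZZ^m$, the group $K_A=\theta^{-1}(A)$ is tame for the intersection height.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:action} to $\PP$. Regard a simplex $\sigma=(\Sigma_0\subset\dots\subset\Sigma_p)$ as the multicurve $\Sigma_p$ with labels. The label of a curve records the first $\Sigma_j$ containing it and, unless it is a meridian, its type $y_i$ and the corresponding orientation. A class in $\Map(S)$ which takes one labeled system to another extends over $W$ and preserves each oriented $y_i$. Hence it lies in $G_y$. Choose a representative $\sigma_0$ for each of the finitely many orbits of labeled systems.

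Suppose that $\Sigma_p$ has length at most $N\geq2$. The graph $\Sigma_p\cup\mu$ cuts $S$ into disks. Delete edges outside $\Sigma_p$ as long as this remains true. By Euler characteristic, the resulting labeled graph has one of finitely many topological types, and its length is at most $CN$. Therefore $\sigma=\phi\sigma_0$ for some $\phi\in G_y$ with $\|\phi\|\leq CN$.

Choose one curve of each type in the largest system of $\sigma_0$. For $a\in\ZZ^m$ let $T^a$ be the corresponding multitwist. It fixes $\sigma_0$, and it satisfies $\theta(T^a)=a$ and $\|T^a\|\leq C(|a|+1)$. By \eqref{eq:twist}, the element $\phi T^{-\theta(\phi)}$ of $K_A$ has height at most $N^C$ and takes $\sigma_0$ to $\sigma$. Thus $K_A$ acts cofinitely on $\PP$, and the height of $\sigma$ and the length of $\Sigma_p$ bound each other polynomially. Comparable order preserving maps are joined by prisms, so Proposition~\ref{prop:flow} shows that $\PP$ is tame.

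Let $H<\Map(S)$ be the group fixing each curve of $\sigma_0$ with its orientation. It is contained in $G_y$, and it is tame by Lemmas~\ref{lem:stab} and~\ref{lem:basic}~ii). The group $A$ has finite index in a direct summand $A'$ of $\ZZ^m$. Let $\pi:\ZZ^m\to A'$ be a projection. The multitwists $T^a$ are central in $H$, so
\[\phi\mapsto\phi\,T^{\pi\theta(\phi)-\theta(\phi)}\]
is a homomorphic retraction onto $H\cap K_{A'}$. By \eqref{eq:twist} it increases heights at most polynomially. The stabilizer of $\sigma_0$ in $K_A$ is commensurable to $H\cap K_{A'}$, so it is tame by Lemma~\ref{lem:basic}.
\end{proof}

We now recall the structure of $\Map(M)$ for an irreducible manifold $M$ other than a ball. Let $W\subset M$ be the characteristic compression body, with outer boundary $S=\partial M$. It is unique up to isotopy \cite[Theorem~2.1]{Bo83}. The closure $M'$ of its complement is irreducible and has incompressible boundary $S'$. Either of $W$ and $M'$ may be empty or disconnected. We use two facts.

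\begin{enumerate}[(a)]
\item Restriction defines a homomorphism from the subgroup of $\Map(M)$ preserving the components of $S$ to $\Map(S)\times\Map(M')$, see \cite{McM86}. Its image consists of the pairs $(\phi,\psi)$ such that $\phi$ extends over $W$ and induces the same class on $S'$ as $\psi$. Every class on $S'$ preserving the components is induced by some $\phi$. Since $\Map(W)$ injects into the mapping class group of $S$, the kernel is a quotient of $\pi_1\mathrm{Diff}(S')=\bigoplus H_1(T)$, where $T$ runs through the torus components of $S'$.
\item Unless $M$ is the $3$-torus, $\Map(M')$ has a subgroup $\Gamma$ of finite index with an exact sequence
\[1\to\widehat A\to\Gamma\to Q\to1.\]
Here $Q$ has finite index in a product of mapping class groups of surfaces of finite type, possibly nonorientable. The group $\widehat A$ is finitely generated abelian and acts on $S'$ by multitwists about a fixed multicurve.
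\end{enumerate}

For Haken manifolds, (b) is the description of the mapping class group by Johannson and McCullough \cite[\S\S25--27]{Jo79}, \cite[Sections~3 and~4]{McC91}. The surfaces are the bases of the $I$-bundles and Seifert pieces of the characteristic submanifold. The group $\widehat A$ consists of products of twists about its frontier and vertical twists in its Seifert pieces, and these commute. In the non-Haken case the mapping class group is finite as a consequence of geometrization, see \cite{HoM13}.

The group $Q$ is semihyperbolic. For orientable surfaces this is \cite{DMS23}. A nonorientable factor is, up to finite groups, the centralizer of an involution in the extended mapping class group of the orientation cover \cite{BC72}, and centralizers inherit semihyperbolicity \cite[III.$\Gamma$.4]{BH99}. By Lemma~\ref{lem:basic}~i), $Q$ is tame for the height $2^{|q|+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
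The case of a ball is trivial. Assume first that $M$ is not the $3$-torus. We may suppose that $\Gamma$ preserves the components of $S'$. Let $G<\Map(M)$ be the subgroup of finite index which preserves the components of $S$ and restricts into $\Gamma$. Consider the surjections
\[G\longrightarrow G_1\longrightarrow G_2\longrightarrow Q,\]
where $G_1$ is the image of $G$ in $\Map(S)\times\Gamma$ and $G_2$ is its image in $\Map(S)\times Q$.

Choose $y$ to contain the multicurve in (b), and let $A<\ZZ^m$ be the image of $\widehat A$. By (a), the kernel of $G_2\to Q$ is $K_A$. Equip $G_2$ with the height
\[\|(\phi,q)\|=\max\{\|\phi\|,2^{|q|+1}\}.\]
Lifting a shortest word shows that every $q$ has a lift of height at most $C^{|q|+1}$. So $G_2$ is tame by Proposition~\ref{prop:kernel} and Lemma~\ref{lem:action}.

The kernel of $G_1\to G_2$ is a subgroup of $\widehat A$. The action of $G_2$ on it factors through $Q$, so $(\phi,q)$ expands word length by at most $C^{|q|+1}$. By Lemma~\ref{lem:abelian}, $G_1$ is tame for a height which dominates $\|\phi\|$.

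The kernel of $G\to G_1$ is a quotient of $\bigoplus H_1(T)$, which in turn is an equivariant subquotient of $H_1(S)$. The class $\phi$ acts on $H_1(S)$ with norm at most $C\|\phi\|$. So Lemma~\ref{lem:abelian} applies again, and $G$ is tame. Proposition~\ref{prop:tame} gives the theorem.

For the $3$-torus the group is $\mathrm{SL}_3(\ZZ)$. It acts cocompactly on an equivariant retract of its symmetric space, and the retraction is locally $e^{CR}$-Lipschitz within distance $R\geq1$ of the retract \cite[Section~5]{Le04}. Retracting geodesic cones gives the bound for $\delta^1$. Retracting geodesic simplices gives a chain map with the norm bound of the map $\varphi$ in the proof of Proposition~\ref{prop:tame}, and the rest of that proof applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handle}~ii)]
Take $W=V$, so that $G_y=\Map(V)$. A system has at least $g$ and at most $3g-3$ curves. Hence the contractible complex $\PP$ has dimension $2g-3$, and it carries no nonzero $k$-cycle for $k\geq2g-3$.

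A $k$-cycle is a sum of cycles with connected supports whose norms add up to its norm. So it suffices to fill a connected cycle of norm $n$ through the identity. We use the height $|\phi|+2$, for which such a cycle has size at most $Cn$. The stabilizer in $\Map(S)$ of a system lies in $\Map(V)$, so the simplex stabilizers are tame by Lemma~\ref{lem:stab}. Apart from contractibility, the proof of Lemma~\ref{lem:action} used tameness of $X$ only to fill the projection of the cycle. Here this projection vanishes, and the proof produces a filling of norm at most $(Cn)^C$.

The statement on $\delta^k$ follows from \eqref{eq:compare} if $k\geq2$. If $k=1$, then $g=2$ and $\delta^1$ is quadratic \cite{HH21}.
\end{proof}

\section{Cycles which are hard to fill}\label{sec:lower}
In this section $V$ is a handlebody of genus $g\geq2k+1$ and $\PP$ is its complex of systems. We construct $k$ maps $\PP\to\RR^2$ which send every simplex to a set of bounded area, and $k$-cycles which enclose an exponentially large area under each of them.

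Put $F=\pi_1V$. A system $\Sigma$ bounds disks in $V$. Their preimage in the universal cover $\widetilde V$ has a dual tree $T_\Sigma$, on which $F$ acts freely and whose space of ends is $\partial F$. Let $A<F$ be a subgroup of rank $2$, and let $\xi^-,\xi^+\in\partial F\setminus\partial A$.

For an oriented edge $e$ of $T_\Sigma$, counting the edges of the orbit $Ae$ with signs along a path from a vertex $v$ to $av$ defines a homomorphism $u_e:A\to\ZZ$. We extend it linearly to $H_1(A;\RR)=\RR^2$. Let $c_e$ be the same count along the line from $\xi^-$ to $\xi^+$. The proof below shows that it is finite. Define
\[P(\Sigma;\xi^-,\xi^+)=\{w\in\RR^2: |u_e(w)-c_e|\leq2\text{ for all }e\}.\]

\begin{lemma}\label{lem:polygon}
\begin{enumerate}[i)]
\item The set $P(\Sigma;\xi^-,\xi^+)$ is nonempty and convex, and its area is at most $16$. For fixed $\Sigma$ it stays in a bounded set as $\xi^\pm$ vary in compact subsets of $\partial F\setminus\partial A$.
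\item If $\Sigma\subset\Sigma'$, then $P(\Sigma';\xi^-,\xi^+)\subset P(\Sigma;\xi^-,\xi^+)$.
\item For $a^\pm\in A$ we have
\[P(\Sigma;a^-\xi^-,a^+\xi^+)=P(\Sigma;\xi^-,\xi^+)+[a^+]-[a^-].\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_A\subset T_\Sigma$ be the minimal $A$-invariant subtree, and let $p^\pm$ be the projections of $\xi^\pm$ to $T_A$. The ray from $p^\pm$ to $\xi^\pm$ meets each $A$-orbit of edges at most once, because the distance to $T_A$ increases along it. So $u_e=0$ and $|c_e|\leq2$ if $e$ is not in $T_A$.

If $e$ is in $T_A$, then $c_e$ is the count along the segment from $p^-$ to $p^+$. Project this segment to the graph $T_A/A$ and close it up by an embedded path. The homology class $w$ of the resulting loop satisfies $|u_e(w)-c_e|\leq1$ for all these edges. So the convex set in question is nonempty.

The two edges outside a maximal tree of $T_A/A$ give a basis of $\mathrm{Hom}(A,\ZZ)$. Their inequalities define a parallelogram of area $16$ which depends only on $p^\pm$. The projection to $T_A$ is locally constant on $\partial F\setminus\partial A$, so it takes finitely many values on a compact set. This shows i).

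For ii), the tree $T_\Sigma$ is obtained from $T_{\Sigma'}$ by collapsing edges, and each remaining edge keeps its $u_e$ and $c_e$. For iii), the count along the line from $\xi$ to $a\xi$ equals $u_e(a)$, since the contributions of the two rays cancel.
\end{proof}

We next describe $V$ in a convenient way. Let $T$ be a torus with one boundary component and let $D$ be a disk in its interior. Take copies $N_1,\dots,N_k$ of $T\times[0,1]$. For each $i$ modulo $k$, join $D\times\{1\}\subset N_i$ to $D\times\{0\}\subset N_{i+1}$ by a $1$-handle. Attach $g-2k-1$ further $1$-handles to $\partial T\times(0,1)\subset N_1$. The result is a handlebody of genus $g$.

Let $e_1,e_2$ be a basis of $H_1(T)$. Choose a homeomorphism $f$ of $T$ which fixes $D\cup\partial T$ pointwise and acts on homology by $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Define three homeomorphisms of $V$ supported in $N_i$ as follows.
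\begin{itemize}
\item $\tau_i$ equals $f\times\mathrm{id}$ on $N_i$.
\item $\alpha_i$ slides $D\times\{1\}$ around a loop in the class $e_1$, and is supported in $T\times[2/3,1]$.
\item $\beta_i$ slides $D\times\{0\}$ around a loop in the class $e_2$, and is supported in $T\times[0,1/3]$.
\end{itemize}
Homeomorphisms with different indices commute. Moreover, $\tau_i^n\alpha_i\tau_i^{-n}$ and $\beta_i$ have disjoint supports. So for every $i$ the word
\[w_n=[\tau^n\alpha\tau^{-n},\beta]\]
of length $4n+4$ is a relation among $\tau_i,\alpha_i,\beta_i$.

Fix $i$ and a component $\widetilde N_i\subset\widetilde V$ of the preimage of $N_i$. Its stabilizer $A_i$ has rank $2$. Choose a lift of $D\times[0,1]$ to $\widetilde N_i$. Let $K_i^+$ and $K_i^-$ be the sets of ends of $\widetilde V$ which are separated from $\widetilde N_i$ by the top and the bottom disk of this lift. They are compact and disjoint from $\partial A_i$. Let $P_i(\Sigma)$ be the union of the sets $P(\Sigma;\xi^-,\xi^+)$ for the subgroup $A_i$ and all $\xi^\pm\in K_i^\pm$. It is bounded by Lemma~\ref{lem:polygon}~i).

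Let the free group on $\tau,\alpha,\beta$ act on $\RR^2$ by the area preserving maps
\[\rho(\tau)w=Lw,\qquad\rho(\alpha)w=w-e_1,\qquad\rho(\beta)w=w+e_2.\]

\begin{lemma}\label{lem:equivariant}
Let $h=h_1\cdots h_k$, where $h_j$ is a word in $\tau_j,\alpha_j,\beta_j$. Then $P_i(h\Sigma)=\rho(h_i)P_i(\Sigma)$ for every system $\Sigma$.
\end{lemma}
\begin{proof}
It suffices to consider a single generator $h$. Let $\widetilde h$ be its lift which fixes the middle disk of the chosen lift of $D\times[0,1]$. This lift normalizes $A_i$ and maps $T_\Sigma$ to $T_{h\Sigma}$. Hence
\[P(h\Sigma;\widetilde h\xi^-,\widetilde h\xi^+)=h_*P(\Sigma;\xi^-,\xi^+),\]
where $h_*$ is the induced map on $H_1(A_i;\RR)$.

For $h=\tau_i$ we have $h_*=L$, and both sets $K_i^\pm$ are preserved. For all other generators $h_*$ is the identity. The lift of $\alpha_i$ preserves $K_i^-$ and maps $K_i^+$ to $aK_i^+$ with $[a]=e_1$. The lift of $\beta_i$ preserves $K_i^+$ and maps $K_i^-$ to $bK_i^-$ with $[b]=e_2$. The lifts of generators with an index $j\neq i$ fix $\widetilde N_i$ pointwise and preserve both sets. Now apply Lemma~\ref{lem:polygon}~iii).
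\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handle}~i)]
By Theorem~\ref{thm:upper} and \eqref{eq:compare}, it suffices to bound $\FV^{k+1}$ from below.

Fix $\xi_i^\pm\in K_i^\pm$. For every system choose a point $\Phi_i(\Sigma)\in P(\Sigma;\xi_i^-,\xi_i^+)$, and extend $\Phi_i$ affinely over $\PP$. By Lemma~\ref{lem:polygon}, the image of a simplex lies in the convex set belonging to its smallest system. So it has area at most $16$.

Let $E$ be the universal cover of a classifying space for $\Map(V)$ with finite skeleta. As $\PP$ is contractible, there is an equivariant map $\kappa:E\to\PP$. Put $\Psi_i=\Phi_i\circ\kappa$. The image under $\Psi_i$ of a closed cell of dimension at most $k+1$ has area at most $C$.

The homeomorphisms $\tau_i,\alpha_i,\beta_i$ define a cellular map from a product of $k$ roses with three petals to the classifying space. The product of $k$ copies of the loop $w_n$ is a $k$-torus made of $(4n+4)^k$ cubes. Since $w_n$ is a relation, this torus lifts to a map
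\[\lambda_n:(S^1)^k\to E.\]
It defines a cycle $z_n$ with $|z_n|\leq Cn^k$, and its image lies in a subcomplex with at most $Cn^k$ cells.

Let $\gamma_n:S^1\to\RR^2$ be the polygonal loop through the points $\rho(u)(0)$, where $u$ runs through the prefixes of $w_n$. It goes once around a parallelogram $\Omega_n$ with sides $L^ne_1$ and $e_2$. The area of $\Omega_n$ is the upper left entry of $L^n$, which is at least $2^n$.

There is a finite subcomplex $\mathcal K\subset\PP$, independent of $n$, such that $\kappa\lambda_n$ maps the cube with initial corner $(h_1,\dots,h_k)$ into $h_1\cdots h_k\mathcal K$. Let $B\subset\RR^2$ be a round disk containing $\pm e_1,\pm e_2$ and all $P_i(\Sigma)$ for the vertices $\Sigma$ of $\mathcal K$. By Lemma~\ref{lem:equivariant}, the map $\Psi_i\lambda_n$ sends this cube into the convex set $\rho(h_i)B$. So does $\gamma_n$, applied to the $i$-th coordinate. These two maps are therefore linearly homotopic in
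\[U_n=\bigcup_u\rho(u)B,\]
where $u$ again runs through the prefixes of $w_n$. The area of $U_n$ is at most $Cn$.

Now let $z_n=\partial b$. Let $E_b\subset E$ be the smallest subcomplex containing the support of $b$ and the image of $\lambda_n$. Suppose that for every $i$ there is a point $q_i$ in the interior of $\Omega_n$ outside $U_n\cup\Psi_i(E_b)$. Then $\Psi=(\Psi_1,\dots,\Psi_k)$ maps $E_b$ to $\prod_i(\RR^2\setminus\{q_i\})$. In this product $\Psi\lambda_n$ is homotopic to $\gamma_n\times\dots\times\gamma_n$, which is a homotopy equivalence. This is impossible, because $\lambda_n$ is null-homologous in $E_b$.

Hence for some $i$ the set $U_n\cup\Psi_i(E_b)$ covers the interior of $\Omega_n$. Comparing areas gives
\[2^n\leq Cn+C(|b|+n^k).\]
Thus $\FV^{k+1}(Cn^k)\geq2^n/C$ for all large $n$, and $\exp(n^{1/k})\preceq\FV^{k+1}(n)$.
\end{proof}

\end{document}
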